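\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cO{\mathscr{O}}
\newcommand\tO{\tilde{\mathscr{O}}}
\newcommand\cC{\mathcal{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\re}{Re}

\title[Test functions and the maximum principle]
{Test functions and the sharp maximum modulus principle
for locally approximable $CR$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V10; Secondary: 32F10, 32V25, 32D15}
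\keywords{Weak pseudoconcavity, maximum modulus principle,
$CR$ singularity, holomorphic extension}

\begin{document}

\begin{abstract}
We give a short proof of the sharp maximum modulus principle of
Nacinovich and Porten for \textit{locally approximable $CR$ functions}
on locally closed subsets of reduced complex spaces. Its local, global
and $q$-pseudoconcave forms all follow from one stability property of
local maxima, with no transfinite induction, Morse perturbation or
slicing. We also recover their theorem on holomorphic extension at
isolated $CR$ singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The maximum modulus principle holds on many sets which carry no
complex structure. Rossi \cite{Ro} established a local form of it on
polynomial hulls, and Rickart \cite{Ri1,Ri2} carried it over, in the
setting of function algebras, to functions obtained by repeated local
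uniform approximation. For $CR$ manifolds we refer to \cite{Io} and to
the account in \cite[\S5]{NP}.

Nacinovich and Porten \cite{NP} considered an arbitrary locally closed
subset $A$ of a reduced complex space $X$, and the \emph{locally
approximable $CR$ functions}, or $LACR$ functions, on $A$. These arise
from holomorphic functions by taking local uniform limits, possibly
transfinitely often. When $X$ carries a strictly plurisubharmonic
function, their main theorem says that $LACR$ functions obey the
maximum modulus principle exactly when $A$ is \emph{set-theoretically
weakly $1$-pseudoconcave}. They also obtain versions for
$q$-pseudoconcave sets and for compact sets.

For plurisubharmonic and $q$-plurisubharmonic functions of the ambient
space, the link between pseudoconcavity and local maximum principles is
due to S{\l}odkowski \cite{Sl1}; see also \cite{HST},
\cite[Thm.\,4.6]{PS} and, for recent results on hulls, \cite{NRS}.
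An $LACR$ function, however, lives only on $A$, and its approximants
are defined on uncontrolled small pieces of $A$. The proof in \cite{NP}
deals with this in five stages. Holomorphic functions are treated by
touching their graphs with strictly pseudoconvex domains. A transfinite
induction extends the result to $LACR$ functions. The set where $|u|$
is maximal is then shown to be pseudoconcave. The global
plurisubharmonic function is deformed, chart by chart, until it has no
critical points. Finally a slicing lemma gives the case $q>1$.

Our proof replaces these stages by one statement: on a weakly
$q$-pseudoconcave set, \emph{$|u|+\rho$ has no local maximum when $\rho$
is $q$-convex}. For holomorphic $u$ this is essentially the definition
of pseudoconcavity. Unlike the maximum principle itself, it is a
condition on germs, and it passes to uniform limits. Hence it holds for
all $LACR$ functions (\S\ref{s3}). The global principles follow on
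letting $\epsilon\to0$ in $|u|+\epsilon\rho$ (\S\ref{s4}).

The passage to the limit is the standard stability argument for
viscosity subsolutions \cite{CIL}. Test functions of this kind are used
for $q$-plurisubharmonic functions in \cite{PZ}, and a similar argument
is applied to decreasing families of pseudoconcave sets in
\cite[Prop.\,1.5]{Sl2}. What we add is the observation that, applied
intrinsically on $A$, it gives all the principles above at once.

In \S\ref{s5}, which is not needed for the main theorem, we prove the
extension theorem \cite[Thm.\,6.1]{NP}, allowing larger exceptional
sets. There we keep the plan of \cite{NP} and shorten its execution.
No result of \cite{NP} is used in our proofs.

\section{Set-theoretical pseudoconvexity and test functions}\label{s1}
Throughout, $A$ is a locally closed, hence locally compact, subset of
a reduced complex space $X$, and $q$ is a positive integer. Closures
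and boundaries of subsets of $A$ are taken in $A$. A \emph{local model}
at $p\in X$ identifies a neighbourhood of $p$ with an analytic
subvariety of an open subset of some $\C^N$.

\begin{defn}
A real function $\rho$, defined near $p$ in $X$, is \emph{$q$-convex at
$p$} if, in some local model at $p$, it is the restriction of a
$\cC^2$ function whose complex Hessian at $p$ has at least $N-q+1$
positive eigenvalues. It is \emph{$q$-convex} if this holds at every
point of its domain.
\end{defn}

The $1$-convex functions are the strictly plurisubharmonic ones, taken
of class $\cC^2$ as in \cite{NP}. If $\rho$ is $q$-convex at $p$, then
it is $q$-convex at all nearby points, and $q'$-convex for $q'\geq q$.
Moreover $\epsilon\rho+\re f$ is $q$-convex at $p$ whenever $\epsilon>0$
and $f$ is holomorphic near $p$, because $f$ extends holomorphically in
the local model chosen for $\rho$. We shall never need to compare two
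local models.

\begin{defn}[\cite{NP}]\label{d1.2}
The set $A$ is \emph{set-theoretically $q$-pseudoconvex at $p\in A$} if
there is a function $\rho$, $q$-convex at $p$, such that $\rho|_A$ has a
local maximum at $p$. These points form the set $\Psi_q(A)$. If
$\Psi_q(A)=\emptyset$, then $A$ is \emph{set-theoretically weakly
$q$-pseudoconcave}.
\end{defn}

\begin{lem}\label{l1.1}
If $\rho$ is $q$-convex at $p$, then there is a function $\sigma$,
$q$-convex at $p$, with $\sigma(p)=\rho(p)$ and $\sigma<\rho$ on a
punctured neighbourhood of $p$.
\end{lem}
\begin{proof}
In the local model chosen for $\rho$, subtract $\epsilon|z-p|^2$ from
its second order Taylor polynomial at $p$. For small $\epsilon>0$ the
result $\sigma$ is $q$-convex at $p$, and
$\rho-\sigma=\epsilon|z-p|^2+o(|z-p|^2)$.
\end{proof}

Since this $\sigma$ is a polynomial, Definition~\ref{d1.2} is unchanged
if $\rho$ is required to be $\cC^\infty$, as it is in \cite{NP}.

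\section{Locally approximable $CR$ functions}\label{s2}
Let $\cC_A$ be the sheaf of continuous complex functions on $A$, and
$\cO_A$ the subsheaf of those which are locally restrictions of
holomorphic functions of $X$. A subsheaf of sets $\cH\subseteq\cC_A$ is
\emph{locally uniformly closed} if, for each open $V\subseteq A$, the
set $\cH(V)$ contains the limit of any of its sequences which converges
uniformly on compact subsets of $V$.

\begin{defn}[\cite{NP}]\label{d2.1}
The sheaf $\tO_A$ of \emph{$LACR$ functions} is the smallest locally
uniformly closed subsheaf of $\cC_A$ containing $\cO_A$.
\end{defn}

It exists, since we may intersect the spaces of sections of all such
subsheaves. It can also be reached from below, through a transfinite
chain of sheaves $\cO_A\subseteq\cO_{A,\alpha}\subseteq\tO_A$. We shall
use only its minimality.

\section{Maximum modulus principle: local form}\label{s3}
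The following proposition is the core of the proof. It makes no
assumption on $A$ or $X$ beyond those of \S\ref{s1}.

\begin{prop}\label{p3.1}
Let $V\subseteq A$ be open and $u\in\tO_A(V)$. Then:
\begin{equation}\label{e3.1}
\begin{gathered}
\text{if $\rho$ is $q$-convex at $p\in V$ and $|u|+\rho$ has a local
maximum}\\
\text{on $V$ at $p$, then $p\in\overline{\Psi_q(A)}$.}
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $\cM(V)$ be the set of continuous functions $u$ on $V$ satisfying
\eqref{e3.1} for all $p$ and $\rho$. The condition involves only the
germs of $u$, so $\cM$ is a subsheaf of $\cC_A$. By
Definition~\ref{d2.1} it is enough to check that $\cM$ contains $\cO_A$
and is locally uniformly closed.

Let $u\in\cO_A(V)$, and let $p,\rho$ be as in the hypothesis of
\eqref{e3.1}. Choose $\lambda\in\C$ with $|\lambda|=1$ and
$\lambda u(p)=|u(p)|$. Then
\[
\re(\lambda u)+\rho\leq|u|+\rho,\qquad\text{with equality at $p$}.
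\]
So the left hand side also has a local maximum at $p$. It is the
restriction to $A$ of a function which is $q$-convex at $p$, whence
$p\in\Psi_q(A)$.

Next let $u_j\in\cM(V)$ converge to $u$ uniformly on compact sets, and
again let $p,\rho$ be as in the hypothesis of \eqref{e3.1}. Take
$\sigma$ from Lemma~\ref{l1.1}. On a small compact neighbourhood $K$ of
$p$ in $V$, the function $\sigma$ is $q$-convex at each point, and $p$
is the only maximum point of $|u|+\sigma$. Let $p_j$ be a maximum point
of $|u_j|+\sigma$ on $K$. By uniform convergence, every cluster point of
$(p_j)$ maximizes $|u|+\sigma$ on $K$, so $p_j\to p$. For large $j$ the
point $p_j$ is therefore interior to $K$, and \eqref{e3.1} for $u_j$
gives $p_j\in\overline{\Psi_q(A)}$. Hence $p\in\overline{\Psi_q(A)}$.
\end{proof}

\section{Maximum modulus principle: global form}\label{s4}

\begin{thm}\label{t4.1}
Assume that $X$ carries a $q$-convex function $\rho$. Let $D\Subset A$
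be open and nonempty, and set $D'=D\setminus\overline{\Psi_q(A)}$. Then
the compact set $\overline D\setminus D'$ is nonempty, and
\[
\max_{\overline D}|u|=\max_{\overline D\setminus D'}|u|,
\qquad\forall u\in\tO_A(D')\cap\cC(\overline D).
\]
\end{thm}
\begin{proof}
For $\epsilon>0$, Proposition~\ref{p3.1} shows that the maximum of
$|u|+\epsilon\rho$ on $\overline D$ is not attained in $D'$. So it is
attained on $\overline D\setminus D'$. As $\rho$ is bounded on
$\overline D$, we may let $\epsilon\to0$.
\end{proof}

Part a) of the next corollary contains Theorems 3.6 and 4.1 of
\cite{NP}, and part b) contains their Theorems 3.8 and 4.3. Here $X$ may
be singular also when $q>1$.

\begin{cor}\label{c4.2}
Assume that $X$ carries a $q$-convex function.
\begin{itemize}
\item[a)] If $A$ is set-theoretically weakly $q'$-pseudoconcave for some
$q'\geq q$, then for every nonempty open $D\Subset A$ we have
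$\partial_AD\neq\emptyset$ and
\[
\max_{\overline D}|u|=\max_{\partial_AD}|u|,
\qquad\forall u\in\tO_A(D)\cap\cC(\overline D).
\]
\item[b)] If $A$ is compact and nonempty, then
$\Psi_q(A)\neq\emptyset$ and
\[
\max_A|u|=\sup_{\Psi_q(A)}|u|,\qquad
\forall u\in\tO_A\bigl(A\setminus\overline{\Psi_q(A)}\bigr)\cap\cC(A).
\]
\end{itemize}
\end{cor}
\begin{proof}
In a) we have $\Psi_q(A)\subseteq\Psi_{q'}(A)=\emptyset$, so $D'=D$.
For b) take $D=A$.
\end{proof}

The pseudoconcavity assumption is sharp. Taking for $\cF$ the sheaves
$\cO_A$, $\cO_{A,\alpha}$ and $\tO_A$ below, we get Proposition 3.1 and
Theorem 3.7 of \cite{NP}.

\begin{thm}\label{t4.3}
Let $\cF$ be a sheaf with $\cO_A\subseteq\cF\subseteq\tO_A$. Consider,
for nonempty open sets $D\Subset A$, the property
\begin{equation}\label{e4.1}
\text{$\max_{\overline D}|u|$ is attained on $\partial_AD$},
\qquad\forall u\in\cF(D)\cap\cC(\overline D).
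\end{equation}
The following are equivalent:
\begin{itemize}
\item[a)] $A$ is set-theoretically weakly $1$-pseudoconcave;
\item[b)] each point of $A$ has a neighbourhood $U$ in $A$ such that
\eqref{e4.1} holds for all $D\Subset U$.
\end{itemize}
If $X$ carries a strictly plurisubharmonic function, they are also
equivalent to
\begin{itemize}
\item[c)] \eqref{e4.1} holds for all $D\Subset A$.
\end{itemize}
\end{thm}
\begin{proof}
Corollary~\ref{c4.2} gives a)$\Rightarrow$c). Applied in a local model,
with the function $|z|^2$, it gives a)$\Rightarrow$b). The implication
c)$\Rightarrow$b) is trivial.

For b)$\Rightarrow$a) we use the Levi polynomial, as usual. Suppose that
$p\in\Psi_1(A)$, and take $\rho$ as in Definition~\ref{d1.2}. In its
local model, centred at $p=0$,
\[
\rho(z)-\rho(0)=\re f(z)+L(z)+o(|z|^2),
\]
where $f$ is a holomorphic polynomial with $f(0)=0$ and $L$ is a
positive definite Hermitian form. Near $0$ the left hand side is
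nonpositive on $A$, so $\re f<0$ on $A\setminus\{0\}$ near $0$. Thus
$u=e^f$ violates \eqref{e4.1} on every small open neighbourhood $D$
of $p$.
\end{proof}

\section{Holomorphic extension to full neighbourhoods}\label{s5}
From now on $X$ is a paracompact complex manifold of dimension $n$, with
complex structure $J$, and $M$ is a locally closed smooth real
submanifold of $X$.

\subsection{Levi forms and slices}
Let $r_1,\dots,r_d$ be defining functions of $M$ near $p$, with
independent differentials, and let $H_pM=T_pM\cap JT_pM$. One calls $M$
\emph{weakly $q$-pseudoconcave at $p$} if the complex Hessian of each
real linear combination of the $r_i$ has at least $q$ nonpositive
eigenvalues on $H_pM$. We need one half of \cite[Prop.\,1.7]{NP}.

\begin{lem}\label{l5.1}
If $M$ is weakly $q$-pseudoconcave at $p$, then $p\notin\Psi_q(M)$.
\end{lem}
\begin{proof}
Suppose that $\rho$ is $q$-convex at $p$ and that $\rho|_M$ has a local
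maximum there. Then $d\rho(p)=dr(p)$ for a real linear combination $r$
of the $r_i$. The function $\rho-r$ is critical at $p$ and equals $\rho$
on $M$. So its real Hessian is nonpositive on $T_pM$, and its complex
Hessian is nonpositive on $H_pM$. The complex Hessian of $\rho$ is
positive definite on a subspace of $H_pM$ of codimension less than $q$.
Hence so is that of $r$, a contradiction.
\end{proof}

The penalty term in the next proof is borrowed from
\cite[Lemma\,1.8]{NP}. For $q=1$ there are no functions $g_i$, and $Y$
is a full neighbourhood of $\overline D$.

\begin{lem}\label{l5.2}
Let $A\subseteq\C^n$ be locally closed with $\Psi_q(A)=\emptyset$, and
let $D\Subset A$ be open. Let $g=(g_1,\dots,g_{q-1})$ be holomorphic
near $\overline D$, and $Y=\{g=0\}$. For $p\in D\cap Y$ and
$u\in\tO_A(D)\cap\cC(\overline D)$ there is
$p_*\in Y\cap\partial_AD$ with $|u(p)|\leq|u(p_*)|$.
\end{lem}
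\begin{proof}
The function $\rho_j=j^{-1}|z|^2-j|g|^2$ is $q$-convex, since its
complex Hessian is positive definite on $\ker dg$. By
Proposition~\ref{p3.1}, $|u|+\rho_j$ attains its maximum on
$\overline D$ at a point $p_j\in\partial_AD$. Thus
\[
|u(p)|+j|g(p_j)|^2\leq|u(p_j)|+j^{-1}|p_j|^2 .
\]
The right hand side is bounded, so $g(p_j)\to0$. Any cluster point of
$(p_j)$ serves as $p_*$.
\end{proof}

\subsection{The extension theorem}
Recall that $M$ is \emph{generic} at $p$ if $T_pM+JT_pM=T_pX$. It has
the \emph{holomorphic extension property} at $p$ if every $LACR$ germ at
$p$ is the restriction of a holomorphic germ.

\begin{thm}\label{t5.3}
Let $M$ be weakly $q$-pseudoconcave, either set-theoretically or in the
sense of Levi forms, and generic on a dense open subset. Let
$E\subseteq M$. Assume that
\begin{itemize}
\item $M$ has the holomorphic extension property at each point of
$M\setminus E$;
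\item for each $p\in E$ there are holomorphic functions
$g_1,\dots,g_{q-1}$ near $p$, vanishing at $p$, whose common zero set
$Y$ meets $E$ in an at most countable set.
\end{itemize}
Then $\tO_M=\cO_M$, so that $LACR$ functions are smooth. Moreover, each
domain $\omega\subseteq M$ is of the form $\Omega\cap M$, for a domain
$\Omega\subseteq X$ to which every $LACR$ function on $\omega$ extends
holomorphically, in a unique way.
\end{thm}

For $q=1$ and discrete $E$ this is \cite[Thm.\,6.1]{NP}. For general $q$
it includes the implication (1)$\Rightarrow$(2) of
\cite[Thm.\,6.7]{NP} when $M$ is generic on a dense open subset.

We first recall a standard uniqueness property. Let $F$ be holomorphic
on a domain of $X$ and vanish on a nonempty open part of $M$. At the
generic points of this part $dF=0$, because $dF$ is $\C$-linear.
Repeating the argument, all derivatives of $F$ vanish there, and so
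$F\equiv0$.

Consequently, if $V\subseteq M$ is open and lies in a coordinate chart,
each $f\in\cO_M(V)$ has at each $z\in V$ a unique holomorphic germ
extending it. The Taylor coefficients $f_\alpha(z)$ of these germs,
$\alpha\in\mathbb N^n$, depend linearly on $f$ and define functions
$f_\alpha\in\cO_M(V)$. Their common zero set is open and closed in $V$.
Hence two sections of $\cO_M$ over a connected open set coincide as soon
as they have the same germ at one point.

The combination of Baire's theorem, Cauchy's estimates and the maximum
principle for derivatives in the next lemma comes from the proof of
\cite[Thm.\,6.1]{NP}.

\begin{lem}\label{l5.4}
Under the assumptions of Theorem~\ref{t5.3}, let $V$ be an open
neighbourhood of $p$ in $M$. There are a neighbourhood $B$ of $p$ in
$X$, with $M\cap B\subseteq V$, a constant $C$, and a linear map $T$
which sends each bounded $f\in\cO_M(V)$ to a holomorphic function on $B$
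with
\[
Tf=f\ \text{ on }M\cap B,\qquad \sup_B|Tf|\leq C\sup_V|f|.
\]
\end{lem}
\begin{proof}
We may shrink $V$ and work in $\C^n$. Write $\|f\|=\sup_V|f|$, and
$\Delta(s,r)$ for the polydisc of centre $s$ and radius $r$. There is a
compact set $S\subseteq V\setminus E$ such that
\begin{equation}\label{e5.1}
|h(p)|\leq\max_S|h|,\qquad\forall h\in\cO_M(V).
\end{equation}
Indeed, if $p\notin E$, take $S=\{p\}$. If $p\in E$, choose a small
$r>0$ such that the sphere $\{|z-p|=r\}$ misses the countable set
$E\cap Y$, and put $D=M\cap\{|z-p|<r\}\Subset V$. By Lemmas~\ref{l5.1}
and~\ref{l5.2} we can take $S=Y\cap\partial_MD$.

Let $\cB$ be the uniform closure of the space of bounded functions in
$\cO_M(V)$. It is a Banach space of $LACR$ functions. Let $\cB_k$ consist
of those $u\in\cB$ which, for each $s\in S$, agree on
$V\cap\Delta(s,1/k)$ with a function holomorphic and bounded by $k$ on
$\Delta(s,1/k)$. These sets are convex and symmetric, and they are
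closed by Montel's theorem. They cover $\cB$, because $S$ is compact and
the extension property holds at its points. By Baire's theorem some
$\cB_k$ has an interior point, and so contains a ball
$\{\|u\|\leq\delta\}$. Applying \eqref{e5.1} to $f_\alpha$, and then
Cauchy's estimates, we get for bounded $f\in\cO_M(V)$
\[
|f_\alpha(p)|\leq\max_S|f_\alpha|\leq\delta^{-1}k^{|\alpha|+1}\|f\|.
\]
Therefore $Tf(z)=\sum_\alpha f_\alpha(p)(z-p)^\alpha$ converges on
$\Delta=\Delta(p,1/(2k))$ and is bounded there by
$2^nk\delta^{-1}\|f\|$. It has the same germ as $f$ at $p$, so it equals
$f$ on the component $W$ of $V\cap\Delta$ containing $p$. Choose
$B\subseteq\Delta$ with $M\cap B\subseteq W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5.3}]
Let $f_j\in\cO_M(V_0)$ converge to $u$ uniformly on compact subsets of
an open set $V_0$, and let $p\in V\Subset V_0$. By Lemma~\ref{l5.4} the
sequence $Tf_j$ is uniformly Cauchy on $B$, and its limit is a
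holomorphic extension of $u$ near $p$. Thus $\cO_M$ is locally uniformly
closed, that is, $\tO_M=\cO_M$.

To construct $\Omega$, fix a Riemannian metric on $X$; its balls
$B(p,r)$ are connected. For each $p\in\omega$, apply Lemma~\ref{l5.4}
with $V\Subset\omega$. We obtain $r_p>0$ such that
$M\cap B(p,3r_p)\subseteq\omega$, and such that every
$u\in\tO_M(\omega)$ agrees on this set with a function $F_p$ holomorphic
on $B(p,3r_p)$. If $B(p,r_p)$ meets $B(p',r_{p'})$ and $r_{p'}\leq r_p$,
then $B(p',r_{p'})\subseteq B(p,3r_p)$, and $F_p=F_{p'}$ on
$B(p',r_{p'})$ by the uniqueness property. So the $F_p$ patch together
on
\[
\Omega=\bigcup_{p\in\omega}B(p,r_p).
\]
This is a domain, independent of $u$, with $\Omega\cap M=\omega$. The
extension is unique by the same property.
\end{proof}

\end{document}
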